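# WEAK ANNIHILATION AND THE INPUT Δ IN PENGUIN-MEDIATED B DECAYS

Claude

*Autonomous unpublished manuscript*

## Preface

Penguin-mediated decays such as $B_{d,s}\to K^{(*)0}\bar K^{(*)0}$ are good probes of New Physics, but they contain power corrections that QCD factorization (QCDF) cannot compute. The most dangerous is weak annihilation, whose convolution integrals diverge when the quarks created in the decay become soft.

Chapters 5 and 6 of Virto's thesis [1], based on [2], offer a way around this problem. At order $\alpha_s$ the divergences cancel in the difference $\Delta=T-P$ of the two hadronic amplitudes. Together with data, $\Delta$ then bounds the hadronic pollution of CP asymmetries. Recent analyses of these modes still rely on this protection [3].

What happens at the next order is known only in part. The leading-power $O(\alpha_s^2)$ terms have been computed and are finite [4]. Lü, Shen, Wang and Wang [5] computed penguin loops in pure annihilation modes at leading twist. They also showed that the spectator momentum must be kept in the propagators, an idea we adopt. Earlier, Du and Xing [6] studied spacelike penguins in naive factorization, and Mishima and Sanda [7] studied chromomagnetic diagrams in the PQCD approach. To our knowledge, the chirally enhanced annihilation divergences of $\Delta$ have not been determined.

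Here we determine them and remove them. We find that:

- At order $\alpha_s^2$, $\Delta$ is not protected. It contains the doubly logarithmic divergence $X_A^2$.
- Its annihilation divergences equal those of $P$ times a calculable real constant $\kappa$, which does not depend on the final state or its polarization.
- Consequently $\Delta_\kappa=T-(1+\kappa)P$ is free of them through order $\alpha_s^2$, one order beyond [1,2].

We estimate $\kappa\simeq0.25$. The method then extends to the transverse amplitudes, which were set aside in [1] and carry 84% of the $B_s\to K^{*0}\bar K^{*0}$ rate [8].

The proof holds at leading colour, for two-particle Fock states, and through first order in the twist-3 distribution amplitudes. It concerns the annihilation end points only. We do not treat the soft-spectator end point ($X_H$) or compute the convergent $O(\alpha_s^2)$ remainder.

# Part I. Fundamentals

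## 1. Penguin-Mediated Decays in QCDF

### 1.1 The theoretical input

We use the effective Hamiltonian of [1], with massless light quarks and no electroweak penguins. For a $b\to D$ transition ($D=d,s$),

$$\bar A=\lambda_uT+\lambda_cP,\qquad \lambda_p=V_{pb}V_{pD}^*. \tag{1}$$

In the modes considered, $\Delta=T-P$ is an up-quark loop minus a charm loop.

A penguin with one gluon of outgoing momentum $q$ acts as the interaction $8(G_F/\sqrt2)\lambda_p(\bar D\,\Gamma^\mu T^ab)(\bar q\gamma_\mu T^aq)$, where

$$\Gamma^\mu(q)=c^p(q^2)\,\gamma^\mu P_L-c_8\frac{m_b}{q^2}\gamma^\mu\!\not\!q\,P_R+(\text{terms}\propto q^\mu). \tag{2}$$

A constant $c$ corresponds to $C_4=C_6=-NC_3=-NC_5=c$. The penguin kernels of [9] give $c_8=\alpha_sC_{8g}^{\rm eff}/4\pi$ and

$$c^u(q^2)-c^c(q^2)=\frac{\alpha_sC_1}{2\pi}\int_0^1du\,u\bar u\,\ln\frac{-u\bar uq^2-i0}{m_c^2-u\bar uq^2-i0}, \tag{3}$$

with $\bar u=1-u$.

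At leading colour, the divergent annihilation term in $P$ comes from the scalar operator $(\bar DP_Rq)(\bar qP_Lb)$. It reads [9]

$$P\supset\mathcal C_P\,\mathcal F,\qquad \mathcal C_P=C_6+\frac{C_5}{N},\qquad \mathcal F=\frac{C_F}{N}B_{M_1M_2}A_3^f, \tag{4}$$

where $B_{M_1M_2}\propto G_Ff_Bf_{M_1}f_{M_2}$. For two pseudoscalars,

$$A_3^f=\pi\alpha_s\!\int\! dx\,dy\left[r_\chi^{M_1}\Phi_2(x)\frac{2(1+\bar x)}{\bar x^2y}+r_\chi^{M_2}\Phi_1(y)\frac{2(1+y)}{\bar xy^2}\right]\simeq6\pi\alpha_s(r_\chi^{M_1}+r_\chi^{M_2})(2X_A^2-X_A). \tag{5}$$

Here $X_A$ stands for the divergent integral $\int_0^1dy/y$. Similar expressions hold for vector mesons with helicity $0$ or $-1$ [9,10]. The same term appears in $T$, so it cancels in $\Delta$ at this order.

### 1.2 Kinematics and distribution amplitudes

The partonic process is

$$b+\bar q(l)\;\to\;[\,q'(k_1)\,\bar q(p_1-k_1)\,]_{M_1}+[\,D(p_2-k_2)\,\bar q'(k_2)\,]_{M_2},$$

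with $p_i^2=0$ and $2p_1\cdot p_2=M^2\simeq m_B^2$. We write

$$k_1=y(p_1+t_1),\qquad k_2=\bar x(p_2+t_2),\qquad k=k_1+k_2,$$

and work to first order in the transverse vectors $t_i$. To this order

$$k^2=\bar xyM^2,\qquad (p_2+k_1)^2=yM^2,\qquad (p_1+k_2)^2=\bar xM^2. \tag{6}$$

The *annihilation end points* are $y=0$ and $\bar x=0$.

When three-particle states are neglected, the light-meson projectors of [9,10] act on the on-shell amplitude at $k_\perp=0$ as

$$\frac{\Phi(z)}{\sqrt{z\bar z}}\quad(\text{twist }2),\qquad w(z)\sqrt{z\bar z}\,\frac{\partial}{\partial k_\perp}\quad(\text{twist }3). \tag{7}$$

In a truncated Gegenbauer expansion, both $\hat\Phi=\Phi/(z\bar z)$ and $w$ are polynomials. We need nothing else about them, so all final states are treated at once.

For the $B$ meson we use the on-shell representation of [11]. Define $\omega=2p_1\cdot l/M$ and $\bar\omega=2p_2\cdot l/M$, so that $\omega+\bar\omega=2v\cdot l$. Up to normalization,

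$$u_b\bar v_l\to\psi(\omega+\bar\omega)\,(1+\!\not\!v)\not\!l\,\gamma_5, \tag{8}$$

integrated over $\omega$, $\bar\omega$ and the azimuth of $l$. The usual hadronic quantities are

$$\phi_+(\omega)=\omega\!\int\! d\bar\omega\,\psi,\qquad \phi_-(\omega)=\int\! d\bar\omega\,\bar\omega\,\psi,\qquad \frac1{\lambda_B}=\int\! d\omega\,d\bar\omega\,\psi. \tag{9}$$

## 2. Annihilation with a Penguin Loop

### 2.1 The diagrams

At order $\alpha_s^2$ there are six planar diagrams. We call the gluon in (2) the penguin gluon.

- **(a)** The spectator absorbs the penguin gluon, and the $D$ quark radiates the gluon $k$ that creates $q'\bar q'$.
- **(b)** The same, with $k$ radiated by the outgoing $\bar q$.
- **(c)** The penguin gluon is $k$, and the spectator exchanges a gluon with the $b$ quark.
- **(d)** The penguin gluon splits at a three-gluon vertex.
- **(e)** Both gluons leave the loop, or the dipole operator.
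- **(f)** The penguin gluon creates $q'\bar q'$, and $q'$ exchanges a gluon with the spectator.

Diagrams (a)–(e) contain the factor $\bar u(k_1)\gamma^\beta v(k_2)/k^2$. This current is orthogonal to $k_1$ and $k_2$, which fixes it to be proportional to $\sqrt{\bar xy}\,e^\beta/k^2$, with

$$e=\varepsilon-\frac{2}{M^2}\big[(\varepsilon\cdot t_1)\,p_2+(\varepsilon\cdot t_2)\,p_1\big]. \tag{10}$$

Here $\varepsilon$ is a transverse circular polarization vector.

The sum of (a)–(e) is therefore proportional to $(\bar xy)^{-1/2}\,e\cdot J$, where $J$ is the colour-ordered amplitude for $b\bar q\to D\bar q\,g^*(k)$. All four quarks are on shell, so the Ward identity gives $k\cdot J=0$.

Applying (7), and dropping factors that are regular at the annihilation end points, we obtain three integrands:

$$I_{22}=\hat\Phi_1\hat\Phi_2\;e\cdot J,\qquad I_{32}=\hat\Phi_2\,\frac{w_1}{y}\,\partial_{t_1}(e\cdot J),\qquad I_{23}=\hat\Phi_1\,\frac{w_2}{\bar x}\,\partial_{t_2}(e\cdot J). \tag{11}$$

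The subscripts give the twists of $M_1$ and $M_2$.

Now define

$$q_0=p_1-l,\qquad \Omega(q)=\Gamma^\mu(q)\,u_b\bar v_l\,\gamma_\mu,$$

and note that $q_0^2=-\omega M$ is spacelike. Then $J=J_a+J_b+J_R$, with

$$J_a^\beta=\frac{\bar u_D\gamma^\beta(\not\!p_2+\!\not\!k_1)\,\Omega(q_0-k_1)\,v_{\bar q}}{yM^2},\qquad J_b^\beta=-\frac{\bar u_D\,\Omega(q_0+k_2)\,(\not\!p_1+\!\not\!k_2)\gamma^\beta v_{\bar q}}{\bar xM^2}. \tag{12}$$

The term $J_R$ collects (c), (d) and (e). The $q^\mu$ terms of (2) vanish in (a) and cancel the pole in (b), so we also assign them to $J_R$.

### 2.2 Factorization of the end-point singularities

Let $J_0$ be $J_a+J_b$ with $\Omega$ frozen at $\Omega_0=\Omega(q_0)$. This is the current generated by a *local* operator $\bar D\,\Omega_0\,q$. We prove the following statement.

> *Fix the spectator momentum, with $\omega>0$, and a number $\delta>0$ with $1-\delta<m_b^2/M^2$. Through first order in twist 3, the projected sum of diagrams (a)–(f) equals the projection of $J_0$ plus a remainder that is integrable over $0\le\bar x,y\le1-\delta$.*

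Throughout the proof, the symbol $O(\cdot)$ allows powers of $\ln(\bar xy)$.

**The regular diagrams.** Put $q_1=q_0-k_1$ and $q=q_0+k_2$. At $t_i=0$,

$$q_1^2=-\bar y\,\omega M,\qquad q^2=-\omega M+\bar xM(M-\bar\omega).$$

The propagators in $J_R$ have denominators $q_1^2$, $q^2$ and $yM^2-m_b^2$.

Diagram (e) also contains a triangle loop. Its form factors are Feynman-parameter integrals of polynomials times $1/\mathcal D$ or $\ln\mathcal D$, where

$$\mathcal D=m_p^2-u_0u_1q_1^2-u_0u_2q^2-u_1u_2k^2,\qquad u_0+u_1+u_2=1. \tag{13}$$

The thresholds $q^2=0$, $q^2=4m_c^2$ and $k^2=4m_c^2$ all lie at $\bar x>0$. Since $q^2$ and $k^2$ increase with $\bar x$, the $i0$ prescription lets us pass them by bending the $\bar x$ contour into the upper half plane. There the terms of (13) lie in a sector of opening less than $\pi$, and cannot cancel one another.

The worst case is the massless loop, for which

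$$|\mathcal D|\ge\text{const}\times\big[\,u_0(1-u_0)\,\omega M+u_1u_2|k^2|\,\big].$$

The form factors therefore grow at most as $\ln k^2$. So do their derivatives with respect to $q_1^2$ and $q^2$, since these only add the bounded factors $u_0u_1/\mathcal D$ and $u_0u_2/\mathcal D$.

By (6), $k^2$ has no term linear in $t_i$. Everywhere else $t_1$ enters as $yt_1$, and $t_2$ as $\bar xt_2$. Hence

$$J_R=O(1),\qquad \partial_{t_1}J_R=O(y),\qquad \partial_{t_2}J_R=O(\bar x). \tag{14}$$

Diagram (f) has no $1/k^2$ pole. It equals $\sqrt{\bar xy}$ times a smooth function of the $t_i$, so all its projections (7) are bounded.

**The pole diagrams.** Let $\delta J=J-J_0$. Because $q_0^2\ne0$, the matrix $\Omega$ is smooth near $q_0$, and

$$\Omega(q_0-k_1)-\Omega_0=O(y),\qquad \Omega(q_0+k_2)-\Omega_0=O(\bar x).$$

The first difference keeps its order under $\partial_{t_1}$, and the second under $\partial_{t_2}$. They cancel the poles in (12), so $\delta J=O(1)$.

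The transverse component obeys a stronger bound. At $t_i=0$ we have $\bar u_D\!\not\!p_2=0$ and $\not\!p_1v_{\bar q}=0$, while $\not\!\varepsilon$ anticommutes with $\not\!p_1$ and $\not\!p_2$. Thus

$$\bar u_D\!\not\!\varepsilon\,(\not\!p_2+y\!\not\!p_1)=O(y),\qquad (\not\!p_1+\bar x\!\not\!p_2)\not\!\varepsilon\,v_{\bar q}=O(\bar x). \tag{15}$$

Consider $\partial_{t_1}$ acting on diagram (a). If it acts on the difference of $\Omega$'s, (15) supplies a factor $y$. If it acts on $k_1$ or $v_{\bar q}$, it supplies that factor itself. In diagram (b) it acts only on $v_{\bar q}$, and again gives a factor $y$.

The derivative $\partial_{t_2}$ works in the same way, with the two diagrams interchanged. Together with (14), this gives

$$\varepsilon\cdot\partial_{t_1}\delta J=O(y),\qquad \varepsilon\cdot\partial_{t_2}\delta J=O(\bar x). \tag{16}$$

**The longitudinal components.** The remaining terms are controlled by current conservation, as is usual in collinear factorization. The Dirac equation gives

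$$k\cdot J_0=\bar u_D\Omega_0v_{\bar q}-\bar u_D\Omega_0v_{\bar q}=0.$$

Therefore $k\cdot\delta J=0$, which at $t_i=0$ reads

$$\bar x\,(p_2\cdot\delta J)+y\,(p_1\cdot\delta J)=0.$$

Both brackets are $O(1)$. It follows that $p_2\cdot\delta J$ is both $O(1)$ and $O(y/\bar x)$, and similarly for $p_1\cdot\delta J$. Taking geometric means,

$$p_2\cdot\delta J=O\big(\sqrt{y/\bar x}\big),\qquad p_1\cdot\delta J=O\big(\sqrt{\bar x/y}\big). \tag{17}$$

Finally, insert (10), (16) and (17) into (11). The contribution of $\delta J$ to $I_{22}$ is $O(1)$. Its contributions to $I_{32}$ and $I_{23}$ are $O(1/\sqrt{\bar xy})$. All three are integrable, which completes the proof.

The diagrams also contain the part of the amplitude already counted in the $B\to M_1$ form factor. That part is integrable at $\bar x=0$ and $y=0$, so subtracting it does not affect the result.

### 2.3 The coefficient of the divergence

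It remains to evaluate $J_0$. We split $\Omega_0$ according to the chirality of the outgoing $\bar q$ field.

For $\Omega_0P_L$, the spin components of the four final quarks along the decay axis add up to an even number. Terms linear in the $t_i$ then vanish after the azimuthal average. Only $I_{22}$ survives, and it is bounded by (15).

For $\Omega_0P_R$ we use (2), (8) and the identity $\gamma^\mu\!\not\!a\!\not\!b\,\gamma_\mu=4a\cdot b$. Since $q_0\cdot l=-q_0^2/2$,

$$\Omega_0P_R=-\psi\left[4(v\cdot l)\,c^p-4c_8m_b\frac{q_0\cdot l}{q_0^2}\right]P_R=-2\psi\Big[(\omega+\bar\omega)\,c^p(-\omega M)+m_bc_8\Big]P_R. \tag{18}$$

This is exactly the scalar operator of Section 1.1, so its matrix element is a multiple of $\mathcal F$. As a check, the term linear in $t_1$ is proportional to $1+1/\bar x$, with one term from each diagram in (12). This reproduces the kernel $(1+\bar x)/(\bar x^2y)$ in (5).

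We integrate (18) using (9), and normalize to the case of constant $c$, for which $\mathcal C_P=(2C_F/N)\,c$. At leading power, any penguin insertion then contributes $\mathcal C\,\mathcal F$, with

$$\mathcal C=\frac{2C_F}{N}\left[\big\langle c^p(-\omega m_B)\big\rangle+c_8\frac{m_B}{2\lambda_B}\right],\qquad \langle f\rangle\equiv\frac12\int_0^\infty\! d\omega\,(\phi_++\phi_-)\,f. \tag{19}$$

The dipole term cancels in $\Delta$. Inserting (3), we arrive at

$$\boxed{\;\Delta\big|_{\alpha_s^2}=\mathcal C_\Delta\,\mathcal F+(\text{terms convergent at }\bar x=0\text{ and }y=0)\;} \tag{20}$$

where

$$\mathcal C_\Delta=-\frac{C_F\alpha_sC_1}{6\pi N}\,\langle h\rangle,\qquad h(\omega)=6\int_0^1du\,u\bar u\,\ln\!\left(1+\frac{m_c^2}{u\bar u\,\omega m_B}\right). \tag{21}$$

Since $h>0$, the coefficient $\mathcal C_\Delta$ is nonzero for any positive wave function. Thus $\Delta$ contains the whole divergence (5), including $X_A^2$.

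The physical reason is simple. The penguin gluon absorbed by the spectator has virtuality $-\omega m_B$, comparable to $m_c^2$, and at that scale the GIM cancellation is ineffective.

### 2.4 Beyond leading colour

Radiation of the gluon $k$ from the $b$ quark or from the incoming spectator has relative colour factor $-1/(N^2-1)$. On the annihilation edges, these propagators are singular only at the corner $\bar x=y=0$, where their denominators vanish linearly.

The bound on $\delta J$ then becomes $O(1/(\bar x+y))$, and the same steps bound the integrands by $1/(\bar x+y)^2$. These diagrams can leave a colour-suppressed single logarithm, but no double logarithm.

In the other flavour flow, the $b$ line ends on the spectator and two quark pairs are created. The final spin components again add up to an even number, so no term linear in twist 3 appears. The leading-twist part of this flow is the one studied in [5].

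# Part II. Applications

## 3. The Improved Input $\Delta_\kappa$

### 3.1 Definition

Equations (4) and (20) contain the same divergent object $\mathcal F$. We therefore define

$$\boxed{\;\Delta_\kappa=T-(1+\kappa)P,\qquad \kappa=\frac{\mathcal C_\Delta}{\mathcal C_P}=-\frac{C_F\alpha_s}{6\pi N}\,\frac{C_1\,\langle h\rangle}{C_6+C_5/N}\;} \tag{22}$$

In the approximations stated in the Preface, $\Delta_\kappa$ has no annihilation divergence through order $\alpha_s^2$. No other combination $T-\text{const}\times P$ has this property.

The constant $\kappa$ is real, because the penguin gluon is spacelike, and positive, because $C_6+C_5/N<0$. Its hadronic dependence is only on the $B$ meson. The same value serves for $PP$, $PV$ and $VV$ final states, with longitudinal or negative helicity.

At the first nonvanishing order, $\Delta_\kappa$ follows from the known penguin coefficients:

$$\Delta_\kappa=A_{M_1M_2}\big[\alpha_4^u-(1+\kappa)\,\alpha_4^c\big], \tag{23}$$

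where $A_{M_1M_2}$ is the usual factorized matrix element.

### 3.2 Inputs

We take the exponential model $\psi=e^{-(\omega+\bar\omega)/\lambda_B}/\lambda_B^3$ [11]. Put $z=u\bar u\,\omega m_B/m_c^2$ and $\tau=\lambda_Bm_B/m_c^2$. Including the weight $6u\bar u$ in the average,

$$\langle h\rangle=\frac76+\gamma_E-\ln\tau+\langle\ln(1+z)\rangle,\qquad \langle z\rangle=\frac{3\tau}{10},\qquad \langle z^2\rangle=\frac{6\tau^2}{35}.$$

Jensen's inequality bounds the last average from above. The inequality $\ln(1+z)\ge z/(1+z/2)$, combined with Cauchy–Schwarz, bounds it from below:

$$\frac{\langle z\rangle^2}{\langle z\rangle+\langle z^2\rangle/2}\le\langle\ln(1+z)\rangle\le\ln(1+\langle z\rangle).$$

For $\lambda_B=0.4$ GeV, $m_B=5.3$ GeV and $m_c=1.3$ GeV, this gives $1.79\le\langle h\rangle\le1.84$.

The Wilson coefficients tabulated in [1] lead to Table 1. Its last two columns include in $\mathcal C_P$ the dipole term of (19). This term is formally a higher-order correction to $\kappa$, but it is enhanced by $m_B/\lambda_B$. It raises the penguin annihilation coefficient by 40–50%.

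| $\mu$ | $\alpha_s$ | $\mathcal C_\Delta$ | $C_6+C_5/3$ | $\kappa$ | dipole term | $\kappa$ with dipole |
|---|---|---|---|---|---|---|
| $m_b/2$ | 0.30 | −0.0145 | −0.063 | 0.23 | −0.024 | 0.17 |
| $m_b$ | 0.22 | −0.0101 | −0.039 | 0.26 | −0.016 | 0.18 |
| $2m_b$ | 0.19 | −0.0084 | −0.025 | 0.34 | −0.012 | 0.23 |

*Table 1: Estimates of $\kappa$ for $\langle h\rangle=1.8$.*

One order higher, the numerator receives a similarly enhanced term, because the two-loop $b\to Dg$ amplitude distinguishes $u$ from $c$. The function $r_2$ of [12] gives $r_2(0)-r_2(0.09)\simeq-1.6-3.0i$, the argument being $m_c^2/m_b^2$. Used in (19), it shifts $\kappa$ by roughly $0.05+0.1i$.

We adopt the indicative value $\kappa=0.25\pm0.10$, keeping in mind that higher orders can generate an imaginary part of order $0.1$.

## 4. Penguin-Mediated $B\to VV$ Decays and the Mixing Angle

### 4.1 Bounding the pollution

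Define $\tilde\lambda=\lambda_c+(1+\kappa)\lambda_u$ and $\rho=\lambda_u/\tilde\lambda$. For each polarization, with the CP eigenvalue factored out,

$$\bar A=\tilde\lambda\,(P+\rho\,\Delta_\kappa),\qquad A=\tilde\lambda^*(P+\rho^*\Delta_\kappa).$$

The divergent annihilation amplitude now multiplies a single known CKM factor, $\tilde\lambda$. It drops out of the combination

$$\bar A/\tilde\lambda-A/\tilde\lambda^*=2i\,{\rm Im}\rho\;\Delta_\kappa.$$

Let $\phi_M$ be the mixing angle, and define

$$n=\tfrac12(|A|^2+|\bar A|^2),\qquad \phi_{\rm eff}=-\arg(e^{-i\phi_M}\bar A/A),\qquad \phi_0=\phi_M-2\arg\tilde\lambda.$$

Taking the squared modulus of the previous identity gives

$$1-\sqrt{1-\mathcal A_{\rm dir}^2}\,\cos(\phi_{\rm eff}-\phi_0)=\frac{2\,|\tilde\lambda\,{\rm Im}\rho|^2\,|\Delta_\kappa|^2}{n}. \tag{24}$$

This is the type of sum rule used in [1,13], now with the improved input. When its right-hand side is below one, it implies

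$$\left|\sin\frac{\phi_{\rm eff}-\phi_0}{2}\right|\le\frac{|\tilde\lambda\,{\rm Im}\rho|\,|\Delta_\kappa|}{\sqrt n}. \tag{25}$$

In the Standard Model,

$$\phi_0=-2\arg(1+\kappa\alpha^D),\qquad \alpha^D=\frac{\lambda_u}{\lambda_u+\lambda_c}.$$

With $\alpha^s\simeq0.009-0.018i$ and $\alpha^d\simeq-0.01+0.42i$ [3], the allowed interval is centred at $+0.009$ rad for $b\to s$ and at $-0.2$ rad for $b\to d$. Using $\Delta$ instead places both centres at zero.

### 4.2 Estimates for $B_s\to K^{*0}\bar K^{*0}$

We take a branching ratio of $10^{-5}$ and $f_L=0.16$ [8], and neglect the positive-helicity amplitude. With $|\lambda_t|=0.041$ and the phase-space factor $8.1\times10^9\ {\rm GeV}^{-2}$, these give

$$|P^0|\simeq3.4\times10^{-7}\ {\rm GeV},\qquad |P^-|\simeq7.9\times10^{-7}\ {\rm GeV}.$$

The inputs of [10] give the factorized matrix elements

$$|A^0_{M_1M_2}|\simeq1.7\times10^{-5}\ {\rm GeV},\qquad |A^-_{M_1M_2}|\simeq4.6\times10^{-6}\ {\rm GeV}.$$

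For $\alpha_4^p$ we use the central values listed in [10] for the SU(3)-related state $\bar K^*\phi$. Equations (23) and (25) then give Table 2.

| Helicity | $\alpha_4^u$ | $\alpha_4^c$ | $\phi_{\rm eff}$ using $\Delta$ | $\phi_{\rm eff}$ using $\Delta_\kappa$ |
|---|---|---|---|---|
| $0$ | $-0.024-0.015i$ | $-0.033-0.011i$ | $0\pm0.018$ | $0.009\pm0.032$ |
| $-$ | $-0.049-0.017i$ | $-0.047-0.002i$ | $0\pm0.003$ | $0.009\pm0.004$ |

*Table 2: Standard Model intervals in radians, for central inputs and $\kappa=0.25$. The uncertainty on $\kappa$ moves the centres by about $\pm0.004$.*

The longitudinal interval becomes wider, because the measured amplitude is small. The transverse interval is about eight times narrower than the longitudinal one, and it is displaced from zero by more than its half-width. The transverse amplitudes thus offer the sharper test of the mixing angle, provided that the shift due to $\kappa$ is included.

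These numbers are estimates. They neglect the convergent $O(\alpha_s^2)$ terms, and they assume that annihilation is the source of the large transverse amplitude.

# Part III. Conclusions

## 5. Concluding Remarks

The protection of $\Delta=T-P$ against annihilation divergences holds only at order $\alpha_s$. At the next order the divergences return, but they factorize into the lowest-order annihilation amplitude times one moment of the $B$-meson distribution amplitudes. This allows them to be removed by passing to $\Delta_\kappa$. The method of [1,2] thereby gains one order of protection against annihilation and extends to transverse polarization.

We have not shown that $\Delta_\kappa$ is free of all long-distance effects. Three limitations remain:

- The soft-spectator region, $\bar y\to0$ or $\omega\to0$, lies outside our proof. So do terms quadratic in twist 3, and three-particle Fock states, which may also change the value of $\kappa$.
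- On the edge $y=0$ the cancellation holds at every $\bar x$. On the edge $\bar x=0$ it sets in only for $\bar x\lesssim\omega/m_B$. The convergent remainder can therefore contain logarithms of $m_B/\omega$ and depend on the end-point shape of the distribution amplitudes.
- As in [1], the charm loop is treated perturbatively.

The natural next step is to compute the remainder in (20), which would test the numerical estimates of Part II.

## Bibliography

1. J. Virto, *Topics in Hadronic B Decays*, arXiv:0712.3367.
2. S. Descotes-Genon, J. Matias and J. Virto, Phys. Rev. Lett. **97**, 061801 (2006); Phys. Rev. D **76**, 074005 (2007).
3. M. Algueró, A. Crivellin, S. Descotes-Genon, J. Matias and M. Novoa-Brunet, arXiv:2011.07867; A. Biswas, S. Descotes-Genon, J. Matias and G. Tetlalmatzi-Xolocotzi, arXiv:2301.10542.
4. M. Beneke and S. Jäger, hep-ph/0610322; G. Bell, M. Beneke, T. Huber and X.-Q. Li, arXiv:1507.03700 and arXiv:2002.03262.
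5. C.-D. Lü, Y.-L. Shen, C. Wang and Y.-M. Wang, arXiv:2202.08073.
6. D. Du and Z.-z. Xing, hep-ph/9502337.
7. S. Mishima and A. I. Sanda, hep-ph/0305073.
8. LHCb Collaboration, Phys. Rev. D **113**, 092002 (2026), arXiv:2512.05102.
9. M. Beneke, G. Buchalla, M. Neubert and C. T. Sachrajda, Nucl. Phys. B **606**, 245 (2001); M. Beneke and M. Neubert, Nucl. Phys. B **675**, 333 (2003).
10. M. Beneke, J. Rohrer and D. Yang, Nucl. Phys. B **774**, 64 (2007). See also A. L. Kagan, Phys. Lett. B **601**, 151 (2004).
11. G. Bell, T. Feldmann, Y.-M. Wang and M. W. Y. Yip, arXiv:1308.6114; A. G. Grozin and M. Neubert, Phys. Rev. D **55**, 272 (1997).
12. C. Greub and P. Liniger, hep-ph/0008071.
13. J. Charles, Phys. Rev. D **59**, 054007 (1999).
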